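\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The 3-Lie CYBE and local cocycle bialgebras]
{The classical Yang-Baxter equation and local cocycle 3-Lie bialgebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Bai, Guo and Sheng that a skew-symmetric solution of the 3-Lie classical Yang-Baxter equation defines a local cocycle 3-Lie bialgebra. A tensor $r$ is read as a linear map $T$ from the dual space to the algebra. One expansion of a double bracket then expresses the failure of the Fundamental Identity on the dual space through the failure of $T$ to preserve brackets. No theory of representations, semi-direct products or 3-pre-Lie algebras is needed. The expansion is valid for every $r$, so it also yields their necessary and sufficient condition for an arbitrary tensor to define such a bialgebra.
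\end{abstract}

\subjclass[2020]{17A42, 17B38, 17B62}
\keywords{3-Lie algebra, 3-Lie bialgebra, classical Yang-Baxter equation, local cocycle}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Lie bialgebras}
An element $r$ of the tensor square of a Lie algebra determines a coboundary comultiplication. If $r$ is skew-symmetric and solves the classical Yang-Baxter equation, the result is a Lie bialgebra \cite{D}. The substance of this statement is the Jacobi identity on the dual space. Semenov-Tian-Shansky \cite{STS} treated that identity by viewing $r$ as an operator and writing the Jacobiator of the induced bracket in terms of the failure of the operator to be a morphism. Kupershmidt \cite{K} extended the operator viewpoint to the coadjoint and other representations, under the name of $\mathcal O$-operators.

\subsection{3-Lie bialgebras}
For the 3-Lie algebras of Filippov \cite{F}, a coboundary theory was found by Bai, Guo and Sheng \cite{BGS}. They attach to a 3-Lie algebra $A$ and a tensor $r\in A\ot A$ a map $\Delta:A\to\ot^3A$, and prove the following.
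\begin{enumerate}
\item[(a)] If $r$ is a skew-symmetric solution of the 3-Lie classical Yang-Baxter equation (3-Lie CYBE), then $(A,\Delta)$ is a local cocycle 3-Lie bialgebra \cite[Theorem 3.10]{BGS}.
\item[(b)] For arbitrary $r$, the dual map $\Delta^*$ is a 3-Lie bracket if and only if a certain sum of eight tensors vanishes \cite[Theorem 3.7]{BGS}.
\end{enumerate}
Statement (a) is the main theorem of the theory, and (b) is the stronger result from which it is deduced. We reprove both. See \cite{DBG} for low-dimensional examples, and \cite{WWC,CKLY} for Hom and $n$-ary versions of local cocycle bialgebras.

\subsection{Earlier proofs}

\subsubsection{The tensor computation}
In \cite{BGS}, the Fundamental Identity for $\Delta^*$ is rewritten as an equation in $\ot^5A$ with 36 terms. These are sorted into five groups, and each group is reassembled into tensors of Yang-Baxter type. We know of no other proof of (b).

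\subsubsection{The route through $\mathcal O$-operators}
A shorter proof of (a) can be assembled from known results. A skew-symmetric solution is an $\mathcal O$-operator for the coadjoint representation \cite[Proposition 3.13, Example 3.17]{BGS}. An $\mathcal O$-operator in turn induces a 3-Lie bracket on its domain. This follows by way of 3-pre-Lie algebras \cite[Propositions 3.21 and 3.25]{BGS}, or more quickly because its graph is a subalgebra of a semi-direct product, as in Hou and Sheng \cite[Theorem 2.8, Corollary 2.9]{HS}; see also \cite{HST}.

The graph argument is the simplest earlier proof known to us. Its computations lie in two prerequisites: the dual of a representation is a representation, and a semi-direct product satisfies the Fundamental Identity \cite[Proposition 2.6, Lemma 2.4]{BGS}. It also starts from a solution of the equation, and so stops short of (b).

\subsection{A direct approach}
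We carry the method of \cite{STS} over to the ternary bracket. The point is to collect terms by covectors. Let $T:A^*\to A$ be the map defined by $r$. Up to terms measuring the failure of $T$ to preserve brackets, a double bracket of $\xi_1,\dots,\xi_5\in A^*$ is a sum of five terms. Each is one $\xi_i$ composed with an operator built from the images of the other four. By symmetry, only two coefficients in the Fundamental Identity need to be inspected, and each is a four-term identity in $A$. This one step replaces both the 36-term computation and the passage through representations, semi-direct products and graphs.

The two identities are proved in Section~\ref{sec:pre}. Section~\ref{sec:main} contains the expansion (Proposition~\ref{pro:key}), statement (a) (Theorem~\ref{thm:ybe}) and statement (b) (Theorem~\ref{thm:gen}). Some of our lemmas overlap with \cite{BGS}, as indicated where they occur, but all are proved here. The ground field and the dimension of $A$ are arbitrary. Numbered references to \cite{BGS} follow the arXiv version of April 2016.

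\section{Two identities in 3-Lie algebras}\label{sec:pre}

This section fixes notation and records all that we need about 3-Lie algebras.

\begin{defi}[\cite{F}]
A skew-symmetric trilinear bracket on a vector space $A$ makes $A$ a {\bf 3-Lie algebra} if every operator $\ad_{a,b}:x\mapsto[a,b,x]$ is a derivation:
\begin{equation}\label{eq:FI}
[a,b,[x,y,z]]=[[a,b,x],y,z]+[x,[a,b,y],z]+[x,y,[a,b,z]].
\end{equation}
Eq.~\eqref{eq:FI} is the {\bf Fundamental Identity}.
\end{defi}

Given $a_1,\dots,a_5\in A$, we abbreviate
\[
D_{ij}=\ad_{a_i,a_j},\qquad a_{ijk}=[a_i,a_j,a_k].
\]
The second identity below is a form of \cite[Proposition 2.2(a)]{BGS}, and is obtained in the same way.

\begin{lem}\label{lem:two}
In a $3$-Lie algebra,
\begin{align}
D_{12}D_{45}+\ad_{a_5,a_{124}}-\ad_{a_4,a_{125}}-D_{45}D_{12}&=0,\label{eq:one}\\
D_{23}D_{45}+D_{24}D_{53}+D_{25}D_{34}+\ad_{a_2,a_{345}}&=0.\label{eq:two}
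\end{align}
\end{lem}

\begin{proof}
Eq.~\eqref{eq:one}, applied to $x$, is Eq.~\eqref{eq:FI} for $[a_1,a_2,[a_4,a_5,x]]$. Next, add the instances of Eq.~\eqref{eq:FI} for $[a_3,a_4,[a_5,x,a_2]]$ and $[a_5,x,[a_3,a_4,a_2]]$. These two double brackets cancel, leaving
\[
0=[a_{345},x,a_2]+[a_5,[a_3,a_4,x],a_2]+[[a_5,x,a_3],a_4,a_2]+[a_3,[a_5,x,a_4],a_2].
\]
This is Eq.~\eqref{eq:two} applied to $x$, with its terms in reverse order.
\end{proof}

\section{Coboundary local cocycle 3-Lie bialgebras}\label{sec:main}

In Section~\ref{ss:dual} we write down the bracket that a tensor $r$ induces on the dual space. In Section~\ref{ss:ybe} we compute its Fundamental Identity and deduce the main theorem. In Section~\ref{ss:gen} we restate the same computation in tensor notation to obtain the criterion for arbitrary $r$.

\subsection{Local cocycles and the dual bracket}\label{ss:dual}

Let $A$ be a 3-Lie algebra. For an operator $f$ on $A$, let $f^{(p)}$ denote its action on the $p$-th factor of a tensor power. For $\xi\in A^*$, let $\xi f\in A^*$ denote the composite $\xi\circ f$.

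\begin{defi}[\cite{BGS}]
Let $\Delta_1,\Delta_2,\Delta_3:A\to\ot^3A$ be linear maps with sum $\Delta$, and define a bracket on $A^*$ by
\[
\la[\xi,\eta,\zeta]^*,x\ra=\la\Delta(x),\xi\ot\eta\ot\zeta\ra .
\]
Then $(A,\Delta)$ is a {\bf local cocycle 3-Lie bialgebra} if $[\cdot,\cdot,\cdot]^*$ is a 3-Lie bracket and, for $p=1,2,3$ and $x,y,z\in A$,
\begin{equation}\label{eq:cocycle}
\Delta_p([x,y,z])=\ad_{y,z}^{(p)}\Delta_p(x)+\ad_{z,x}^{(p)}\Delta_p(y)+\ad_{x,y}^{(p)}\Delta_p(z).
\end{equation}
\end{defi}

From now on fix $r=\sum_ix_i\ot y_i\in A\ot A$. Following \cite{BGS}, take $\Delta=\Delta_1+\Delta_2+\Delta_3$ with
\begin{equation}\label{eq:delta}
\begin{aligned}
\Delta_1(x)&=\textstyle\sum_{i,j}[x,x_i,x_j]\ot y_j\ot y_i,\\
\Delta_2(x)&=\textstyle\sum_{i,j}y_i\ot[x,x_i,x_j]\ot y_j,\\
\Delta_3(x)&=\textstyle\sum_{i,j}y_j\ot y_i\ot[x,x_i,x_j].
\end{aligned}
\end{equation}
Contracting one factor of $r$ gives two maps $T,S:A^*\to A$,
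\[
T\xi=\sum_i\la\xi,y_i\ra x_i,\qquad S\xi=\sum_i\la\xi,x_i\ra y_i .
\]
They satisfy $\la\xi,T\eta\ra=\la\eta,S\xi\ra$, and $r$ is skew-symmetric exactly when $S=-T$. For skew-symmetric $r$, the next formula appears in \cite[Proposition 3.13]{BGS}.

\begin{lem}\label{lem:dual}
For every $r$, the maps $\Delta_p$ satisfy Eq.~\eqref{eq:cocycle}, and
\begin{equation}\label{eq:dual}
[\xi,\eta,\zeta]^*=-\xi\,\ad_{T\eta,T\zeta}-\eta\,\ad_{T\zeta,T\xi}-\zeta\,\ad_{T\xi,T\eta}.
\end{equation}
In particular, $[\cdot,\cdot,\cdot]^*$ is skew-symmetric.
\end{lem}

\begin{proof}
In $\Delta_p(x)$, the variable $x$ occurs only through $\ad_{x_i,x_j}x$ in the $p$-th factor. Since $\ad_{x_i,x_j}$ is a derivation, Eq.~\eqref{eq:cocycle} holds. Pairing the three lines of Eq.~\eqref{eq:delta} with $\xi\ot\eta\ot\zeta$ gives $\la\xi,[x,T\zeta,T\eta]\ra$, $\la\eta,[x,T\xi,T\zeta]\ra$ and $\la\zeta,[x,T\eta,T\xi]\ra$. Their sum is the right hand side of Eq.~\eqref{eq:dual} evaluated at $x$.
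\end{proof}

\subsection{The Fundamental Identity and the 3-Lie CYBE}\label{ss:ybe}

Only the Fundamental Identity for $[\cdot,\cdot,\cdot]^*$ remains to be considered. For $\xi_1,\dots,\xi_5\in A^*$, put
\[
(ijk|lm)=[[\xi_i,\xi_j,\xi_k]^*,\xi_l,\xi_m]^*.
\]
By skew-symmetry, the Fundamental Identity on $A^*$ is the vanishing of
\[
J=(123|45)+(124|53)+(125|34)-(345|12).
\]
The failure of $T$ to preserve brackets is measured by
\[
C(\xi,\eta,\zeta)=[T\xi,T\eta,T\zeta]-T[\xi,\eta,\zeta]^*\in A.
\]
Set $a_i=T\xi_i$. For distinct $l,m\in\{1,\dots,5\}$, with remaining indices $i<j<k$, define
\[
c_{lm}=\xi_l\,\ad_{a_m,\,C(\xi_i,\xi_j,\xi_k)}\in A^*.
\]

\begin{pro}\label{pro:key}
For every $r\in A\ot A$,
\begin{equation}\label{eq:key}
J=(c_{45}-c_{54})+(c_{53}-c_{35})+(c_{34}-c_{43})-(c_{12}-c_{21}).
\end{equation}
\end{pro}

\begin{proof}
By Eq.~\eqref{eq:dual}, every $\zeta\in A^*$ satisfies
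\[
[\zeta,\xi_l,\xi_m]^*=-\zeta D_{lm}-\xi_l\,\ad_{a_m,T\zeta}+\xi_m\,\ad_{a_l,T\zeta}.
\]
Take $\zeta=[\xi_i,\xi_j,\xi_k]^*$ with $i<j<k$. Use Eq.~\eqref{eq:dual} for $\zeta$ in the first term, and $T\zeta=a_{ijk}-C(\xi_i,\xi_j,\xi_k)$ in the other two. This gives
\begin{align*}
(ijk|lm)={}&(\xi_iD_{jk}+\xi_jD_{ki}+\xi_kD_{ij})D_{lm}
-\xi_l\,\ad_{a_m,a_{ijk}}+\xi_m\,\ad_{a_l,a_{ijk}}\\
&+(c_{lm}-c_{ml}).
\end{align*}
Substitute this into $J$. The second line contributes the right hand side of Eq.~\eqref{eq:key}. The first line contributes $\xi_1W_1+\dots+\xi_5W_5$ for certain operators $W_i$ on $A$. Reading one term from each of the four summands of $J$, in order, we find
\begin{align*}
W_1&=D_{23}D_{45}+D_{24}D_{53}+D_{25}D_{34}+\ad_{a_2,a_{345}},\\
W_3&=D_{12}D_{45}+\ad_{a_5,a_{124}}-\ad_{a_4,a_{125}}-D_{45}D_{12}.
\end{align*}
Both vanish by Lemma~\ref{lem:two}. Exchanging the indices $1$ and $2$ turns $W_1$ into $-W_2$, and permuting $3,4,5$ cyclically turns $W_3$ into $W_4$ and $W_5$. Hence all five operators vanish.
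\end{proof}

\begin{defi}[\cite{BGS}]
The {\bf 3-Lie CYBE} is the equation $[[r,r,r]]=0$ in $\ot^4A$, where
\begin{align*}
[[r,r,r]]=\sum_{i,j,k}\big(&[x_i,x_j,x_k]\ot y_i\ot y_j\ot y_k+x_i\ot[y_i,x_j,x_k]\ot y_j\ot y_k\\
&+x_i\ot x_j\ot[y_i,y_j,x_k]\ot y_k+x_i\ot x_j\ot x_k\ot[y_i,y_j,y_k]\big).
\end{align*}
\end{defi}

We regard elements of $\ot^4A$ as functions of four covectors. To compare $[[r,r,r]]$ with $C$, pair $C$ with $\kappa\in A^*$. Since $\la\kappa,T[\xi,\eta,\zeta]^*\ra=\la[\xi,\eta,\zeta]^*,S\kappa\ra$, Eq.~\eqref{eq:dual} gives, for every $r$,
\begin{equation}\label{eq:C}
\begin{aligned}
\la\kappa,C(\xi,\eta,\zeta)\ra={}&\la\kappa,[T\xi,T\eta,T\zeta]\ra+\la\xi,[S\kappa,T\eta,T\zeta]\ra\\
&-\la\eta,[S\kappa,T\xi,T\zeta]\ra+\la\zeta,[S\kappa,T\xi,T\eta]\ra .
\end{aligned}
\end{equation}

\begin{thm}[{\cite[Theorem 3.10]{BGS}}]\label{thm:ybe}
If $r$ is a skew-symmetric solution of the $3$-Lie CYBE in a $3$-Lie algebra $A$, then Eq.~\eqref{eq:delta} makes $(A,\Delta)$ a local cocycle $3$-Lie bialgebra. In particular, $[\cdot,\cdot,\cdot]^*$ is a $3$-Lie bracket on $A^*$.
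\end{thm}

\begin{proof}
By definition,
\begin{align*}
[[r,r,r]](\kappa,\xi,\eta,\zeta)={}&\la\kappa,[T\xi,T\eta,T\zeta]\ra+\la\xi,[S\kappa,T\eta,T\zeta]\ra\\
&+\la\eta,[S\kappa,S\xi,T\zeta]\ra+\la\zeta,[S\kappa,S\xi,S\eta]\ra .
\end{align*}
When $S=-T$, this agrees term by term with Eq.~\eqref{eq:C}. So for every skew-symmetric $r$,
\begin{equation}\label{eq:rC}
[[r,r,r]](\kappa,\xi,\eta,\zeta)=\la\kappa,C(\xi,\eta,\zeta)\ra .
\end{equation}
The 3-Lie CYBE therefore gives $C=0$, and then $J=0$ by Proposition~\ref{pro:key}. Lemma~\ref{lem:dual} supplies the skew-symmetry and the cocycle conditions.
\end{proof}

\begin{rmk}
Eq.~\eqref{eq:rC} is also part of \cite[Proposition 3.13]{BGS}, where it is derived after the theorem and plays no part in its proof. The identities of Lemma~\ref{lem:two} are the transposes of the two axioms for the coadjoint representation. Thus the graph argument needs them too, and goes on to verify the Fundamental Identity on a 3-Lie algebra of twice the dimension. Proposition~\ref{pro:key} applies them directly on $A^*$, and retains the terms in $C$ at no further cost.
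\end{rmk}

\subsection{The criterion for an arbitrary tensor}\label{ss:gen}

No further use of the Fundamental Identity is needed. We only have to recognize Eq.~\eqref{eq:key} in the notation of \cite{BGS}.

Let $r_{pq}$ be a copy of $r$ with its first factor in position $p$ and its second in position $q$. Suppose three such copies share one position and fill the other three positions once each. Their bracket is the element of $\ot^4A$ obtained by bracketing the three entries in the shared position, in the order written. For instance,
\[
[r_{13},r_{32},r_{34}]=\sum_{i,j,k}x_i\ot y_j\ot[y_i,x_j,x_k]\ot y_k .
\]
The tensors denoted by $[[r,r,r]]_1$, $[[r,r,r]]_2$, $[[r,r,r]]_3$ in \cite{BGS} are
\begin{align*}
R_1&=[r_{12},r_{13},r_{14}]+[r_{12},r_{23},r_{24}]-[r_{13},r_{32},r_{34}]+[r_{14},r_{42},r_{43}],\\
R_2&=[r_{12},r_{31},r_{14}]-[r_{21},r_{32},r_{24}]-[r_{31},r_{32},r_{34}]-[r_{41},r_{42},r_{34}],\\
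R_3&=-[r_{12},r_{13},r_{41}]+[r_{21},r_{23},r_{42}]-[r_{31},r_{32},r_{43}]-[r_{41},r_{42},r_{43}].
\end{align*}
All three turn out to be $C$, with its output placed in different positions.

\begin{lem}\label{lem:R}
For every $r$,
\[
R_1(\kappa,\xi,\eta,\zeta)=-R_2(\xi,\eta,\kappa,\zeta)=-R_3(\xi,\eta,\zeta,\kappa)=\la\kappa,C(\xi,\eta,\zeta)\ra .
\]
If $r$ is skew-symmetric, then $R_1=-R_2=R_3=[[r,r,r]]$.
\end{lem}

\begin{proof}
Pairing the second factor of a copy of $r$ with $\alpha$ leaves $T\alpha$ in the shared position, and pairing the first factor leaves $S\alpha$. Hence $R_1(\kappa,\xi,\eta,\zeta)$ is exactly the right hand side of Eq.~\eqref{eq:C}, while
\begin{align*}
R_2(\xi,\eta,\kappa,\zeta)={}&\la\xi,[T\eta,S\kappa,T\zeta]\ra-\la\eta,[T\xi,S\kappa,T\zeta]\ra\\
&-\la\kappa,[T\xi,T\eta,T\zeta]\ra-\la\zeta,[T\xi,T\eta,S\kappa]\ra,\\
R_3(\xi,\eta,\zeta,\kappa)={}&-\la\xi,[T\eta,T\zeta,S\kappa]\ra+\la\eta,[T\xi,T\zeta,S\kappa]\ra\\
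&-\la\zeta,[T\xi,T\eta,S\kappa]\ra-\la\kappa,[T\xi,T\eta,T\zeta]\ra
\end{align*}
are both its negative. If $S=-T$, then Eq.~\eqref{eq:C} is skew-symmetric in all four covectors, and the last assertion follows from Eq.~\eqref{eq:rC}.
\end{proof}

For $t\in\ot^4A$ and $y\in A$, let $t\ot_qy\in\ot^5A$ be the result of inserting $y$ in position $q$. For $p\neq q$, define a map $t^{pq}:A\to\ot^5A$ by
\[
t^{pq}(x)=\sum_i\ad_{x,x_i}^{(p)}(t\ot_qy_i).
\]
Since $\ad_{x_i,x}=-\ad_{x,x_i}$, the eight terms below are those of \cite[Theorem 3.7]{BGS}, in the same order.

\begin{thm}[{\cite[Theorem 3.7]{BGS}}]\label{thm:gen}
Let $A$ be a $3$-Lie algebra and let $r\in A\ot A$ be arbitrary. Then $[\cdot,\cdot,\cdot]^*$ is a $3$-Lie bracket on $A^*$ if and only if
\begin{equation}\label{eq:eight}
-R_1^{12}+R_1^{21}+R_2^{35}-R_2^{34}+R_2^{43}-R_3^{45}+R_3^{54}-R_3^{53}=0.
\end{equation}
In that case $(A,\Delta)$ is a local cocycle $3$-Lie bialgebra.
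\end{thm}

\begin{proof}
To pair $t^{pq}(x)$ with $\xi_1\ot\dots\ot\xi_5$, one deletes $\xi_q$, replaces $\xi_p$ by $\kappa=\xi_p\,\ad_{x,a_q}$, and evaluates $t$ on the resulting four covectors. In Eq.~\eqref{eq:eight}, $\kappa$ always lands in the first argument of $R_1$, the third of $R_2$, or the fourth of $R_3$. Moreover, $\la\kappa,C(\xi_i,\xi_j,\xi_k)\ra=\la c_{pq},x\ra$, where $i<j<k$ are the indices other than $p,q$. By Lemma~\ref{lem:R}, the left hand side of Eq.~\eqref{eq:eight}, evaluated at $x$, therefore pairs with $\xi_1\ot\dots\ot\xi_5$ to give
\[
\la-c_{12}+c_{21}-c_{35}+c_{34}-c_{43}+c_{45}-c_{54}+c_{53},\,x\ra .
\]
This is $\la J,x\ra$ by Proposition~\ref{pro:key}. So Eq.~\eqref{eq:eight} is equivalent to the Fundamental Identity on $A^*$, and Lemma~\ref{lem:dual} gives the rest.
\end{proof}

For skew-symmetric $r$, substituting the last assertion of Lemma~\ref{lem:R} into Eq.~\eqref{eq:eight} recovers \cite[Corollary 3.9]{BGS}. We close with a family of tensors for which Eq.~\eqref{eq:eight} holds although $C\neq0$.

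\begin{ex}
Suppose that the characteristic is not $2$, that $A$ is finite-dimensional with nonzero bracket, and that $(\cdot,\cdot)$ is a nondegenerate symmetric bilinear form on $A$ with $([a,b,x],y)=-(x,[a,b,y])$. Let $r$ be the symmetric tensor inverse to the form, so that $\la\xi,x\ra=(T\xi,x)$. Each of the three terms of Eq.~\eqref{eq:dual} then takes the value $([T\xi,T\eta,T\zeta],x)$ at $x$. Thus
\[
T[\xi,\eta,\zeta]^*=3[T\xi,T\eta,T\zeta],\qquad C(\xi,\eta,\zeta)=-2[T\xi,T\eta,T\zeta].
\]
The bijection $T$ identifies the dual bracket with a multiple of the bracket of $A$. Hence Eq.~\eqref{eq:eight} holds, while none of $R_1,R_2,R_3$ vanishes. The symmetric tensor in the final example of \cite{BGS} is of this kind.
\end{ex}

\begin{thebibliography}{99}

\bibitem{BGS} C. Bai, L. Guo and Y. Sheng, Bialgebras, the classical Yang-Baxter equation and Manin triples for 3-Lie algebras, \emph{Adv. Theor. Math. Phys.} 23 (2019), 27--74; arXiv:1604.05996.

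\bibitem{CKLY} Y. Chen, C. Kang, J. L\"u and S. Yu, Manin triples associated to $n$-Lie bialgebras, arXiv:2307.15075.

\bibitem{D} V. G. Drinfeld, Hamiltonian structures on Lie groups, Lie bialgebras and the geometric meaning of the classical Yang-Baxter equations, \emph{Soviet Math. Dokl.} 27 (1983), 68--71.

\bibitem{DBG} C. Du, C. Bai and L. Guo, 3-Lie bialgebras and 3-Lie classical Yang-Baxter equations in low dimensions, arXiv:1705.05993.

\bibitem{F} V. T. Filippov, $n$-Lie algebras, \emph{Sibirsk. Mat. Zh.} 26 (1985), no. 6, 126--140.

\bibitem{HS} S. Hou and Y. Sheng, Twisted Rota-Baxter operators on 3-Lie algebras and NS-3-Lie algebras, arXiv:2107.13950.

\bibitem{HST} S. Hou, Y. Sheng and R. Tang, Twilled 3-Lie algebras, generalized matched pairs of 3-Lie algebras and $\mathcal O$-operators, arXiv:2010.04881.

\bibitem{K} B. A. Kupershmidt, What a classical $r$-matrix really is, \emph{J. Nonlinear Math. Phys.} 6 (1999), 448--488.

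\bibitem{STS} M. A. Semenov-Tian-Shansky, What is a classical $r$-matrix?, \emph{Funct. Anal. Appl.} 17 (1983), 259--272.

\bibitem{WWC} M. Wang, L. Wu and Y. Cheng, Local cocycle 3-Hom-Lie bialgebras and 3-Lie classical Hom-Yang-Baxter equation, arXiv:1705.02554.

\end{thebibliography}

\end{document}
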